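\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\s}{\sigma}

\title{A short proof that two local covering moves suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Any two representations of a $3$--manifold as a simple branched covering of $S^3$ of the same degree $d\geq4$ are related by the two local moves of Montesinos. We give a short proof of this fact, whose only substantial input is Kirby's theorem. For $d=4$ it gives the theorems of Apostolakis, with no non-local moves and no fifth sheet. For general $d$ it is the theorem of Bobtcheva and Piergallini.

\medskip\noindent\textbf{AMS Classification}\quad 57M12; 57M25

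\noindent\textbf{Keywords}\quad Branched covering, covering move, colored link, band move, Kirby calculus
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A link colored by transpositions describes a simple branched covering of $S^3$, and every closed, connected, oriented $3$--manifold arises in this way \cite{Hil,Hir,Mo74}. Montesinos \cite{Mo85} raised the problem of relating different descriptions of one manifold by two local moves, here called $\CM$ and $\CP$. Piergallini \cite{P91,P95} showed that this can be done in degree $3$ once a trivial fourth sheet is added. Apostolakis \cite{Ap} proved two theorems in degree $4$: the local moves suffice when five non-local moves are adjoined, and they suffice alone once a trivial fifth sheet is added.

In Theorem~\ref{thm:main} we prove that $\CM$ and $\CP$ suffice in every degree $d\geq4$, with no added sheet. The case $d=4$ strengthens both results of \cite{Ap}.

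This statement is due to Bobtcheva and Piergallini \cite{BP1,BP2}, and only the proof is new. They derive it from a calculus of colored ribbon surfaces, which they show to be equivalent to the calculus of $4$--dimensional $2$--handlebodies. The other known route, that of \cite{P91,P95,Ap}, was extended to all degrees by Mukherjea \cite{Mu}. It goes through Heegaard splittings, and needs generators for the liftable braids, generators for the handlebody group and a presentation of the mapping class group. The proof below uses Kirby's theorem \cite{Ki}, general position and three small computations with move $\CM$. It uses no earlier theorem on the sufficiency of covering moves.

The theorem is proved in Section~\ref{sec:moves} from two observations. The first, in Section~\ref{sec:graph}, is that a planar trivalent graph records how one sheet is attached to the others. In degree at least $4$ the local moves reduce this graph to a circle, so the sheet becomes trivial. This reduces the problem to degree $3$, and a reader who grants \cite{P95} can stop there. The second, in Section~\ref{sec:bands}, is that in the presence of a trivial sheet the effect of a band move depends only on the isotopy class of the framed knot that covers the band. A handle slide is such an isotopy, so it needs no computation.

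Several ideas are borrowed. From \cite{BP1} we take the plan of reaching Kirby calculus through an unlink with bands, and the device of using spare sheets to change crossings until a diagram is descending. Propositions~\ref{prop:destab} and~\ref{prop:unlink} have counterparts there, phrased in terms of ribbon surfaces. The correspondence between band moves and surgery is due to Montesinos \cite{Mo75}. Performing surgery by branching over the boundary of a twisted strip goes back to Edmonds \cite{Ed} and Montesinos \cite{Mo80}. Cutting two strands with the help of a trivial sheet comes from \cite{P95,Ap}.

\section{Preliminaries}
\label{sec:prel}

We work in the smooth category, which in dimension $3$ is equivalent to the PL one. The total spaces of our coverings are connected and are oriented by the covering map. Two of them are \emph{the same} if there is an orientation preserving diffeomorphism between them.

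\subsection{Colored links and the local moves}

A \emph{$d$--colored link} is a link $L\subset S^3$ with a surjection $\pi_1(S^3\setminus L)\to\CS_d$ that sends meridians to transpositions, their \emph{colors}. It determines a simple branched covering $p\colon M(L)\to S^3$, and surjectivity says that $M(L)$ is connected. Dragging the base point around loops renumbers the sheets arbitrarily, so the numbering is immaterial up to isotopy. Two colors \emph{interact} if they are neither equal nor disjoint.

A \emph{finger} is made by dragging a short arc of $L$ along a path. Since all transpositions are conjugate, any point can be reached by a finger whose tip has any prescribed color. The path can be chosen to avoid any given graph.

Let $\s$ be the right-handed half twist of two strands. The local moves are
\[
\CM\colon\ \s^3\leftrightarrow1\ \text{ for interacting colors},\qquad
\CP\colon\ \s^2\leftrightarrow1\ \text{ for disjoint colors}.
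\]
Thus $\CM$ exchanges $\s^{\pm2}$ with $\s^{\mp1}$, and $\CP$ lets strands of disjoint colors pass through each other. We write $L\sim L'$ if $L$ and $L'$ are related by isotopy and local moves. The ball in which a move takes place is covered by a disjoint union of balls both before and after the move. Hence $L\sim L'$ implies that $M(L)$ and $M(L')$ are the same.

The \emph{stabilization} $L^+$ is $L$ together with a split unknot colored $(i\ d{+}1)$; the new sheet is called \emph{trivial}. Carrying the unknot around a loop changes $i$ at will, so $L^+$ is well defined up to isotopy. We have $M(L^+)=M(L)\#S^3$, and $L_1\sim L_2$ implies $L_1^+\sim L_2^+$.

Part (a) of the next lemma is the ``circumcision'' move of \cite{Ap}, with the same proof.

\begin{lem}\label{lem:local}
The following changes can be made by isotopy and move $\CM$.
\begin{itemize}
\item[\rm(a)] Suppose that a circle surrounds two vertical strands of equal color, and that its color interacts with theirs. Delete the circle and replace the strands by a cup above a cap.
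\item[\rm(b)] Insert the braid $(\s_2\s_1^2\s_2)^2\s_1$ in three strands colored $(a,a,b)$, where $a$ and $b$ interact.
\end{itemize}
\end{lem}

\begin{proof}
(a) Read downwards, the tangle is a cap in positions $2,3$, then $\s_1^2\s_3^{-2}$, then a cup in positions $2,3$. Two moves $\CM$ change the braid to $\s_1^{-1}\s_3$. Now the arc joining the top endpoints lies entirely over the arc joining the bottom endpoints, and they can be pulled apart.

(b) Put $c=aba$. Along $(\s_2\s_1^2\s_2)^2$ the colors are
\[
(a,a,b)\xrightarrow{\s_2}(a,b,c)\xrightarrow{\s_1^2}(c,a,c)\xrightarrow{\s_2^2}(c,b,a)\xrightarrow{\s_1^2}(a,c,a)\xrightarrow{\s_2}(a,a,b).
\]
So $\CM$ applies to each of the three squares, and gives $\s_2(\s_1\s_2\s_1)^{-1}\s_2=\s_1^{-1}$.
\end{proof}

\subsection{Bands and surgery}
\label{sec:surgery}

A \emph{band} on $L$ is an embedded rectangle $\beta$ that meets $L$ in two opposite sides, whose colors agree when compared along $\beta$. The \emph{band move} replaces these sides by the other two. The result is a colored link $L_\beta$, and another band move leads back to $L$.

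Choose a ball $D^2\times[-2,2]$ around $\beta$ in which $L$ consists of two vertical segments, colored $(xy)$, and $\beta=\alpha\times[-1,1]$ for an arc $\alpha\subset D^2$. Sheets $x$ and $y$ cover this ball by a solid torus $F\times[-2,2]$, where $F$ is an annulus whose core $\tilde\alpha$ covers $\alpha$. The two copies of $\beta$ in the solid torus form an annulus $\tilde\beta=\tilde\alpha\times[-1,1]$. We regard it as a framed knot in $M(L)$ and call it the \emph{lift} of $\beta$. A half twist in $\beta$ changes its framing by $\pm1$.

\begin{lem}[Montesinos]\label{lem:surgery}
Let $b$ be a family of disjoint bands on $L$. Then $M(L_b)$ is obtained from $M(L)$ by surgery on the framed link $\tilde b$.
\end{lem}

\begin{proof}
Only the solid tori just described are altered. After the band move, $D^2\times\{0\}$ separates two trivial arcs, so it lifts to meridian disks of a new solid torus. Their boundaries are the curves $\partial F\times\{0\}$, which give the framing of $\tilde\beta$.
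\end{proof}

Let $U$ be the unlink of two circles colored $(12)$ and $(23)$. Then $M(U)=S^3$.

\section{The graph}
\label{sec:graph}

Let $L$ be a $d$--colored link with $d\geq3$. Draw it on a sphere $S$ that divides $S^3$ into an upper and a lower ball. Colors are read from a base point in the upper ball. Take a second base point in the lower ball, and a point $o$ of the fiber over it. Using fingers, arrange that every transposition of this fiber occurs when the diagram is read from below.

The path from the lower to the upper base point through a region of the diagram lifts to a path from $o$ to some sheet. Call this sheet the \emph{label} of the region. (This is a shadow coloring in the sense of quandle theory; compare \cite{CKS}.) Crossing an edge of color $\tau$ changes the label by $\tau$. Call an edge of the diagram \emph{red} if the labels on its two sides differ, and \emph{black} otherwise. A red edge between labels $u$ and $v$ has color $(uv)$. An edge is black exactly when its color, read from below, fixes $o$.

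Consider a crossing whose over-strand has color $\tau$. The under-strand separates labels $u,v$ on one side and $\tau u,\tau v$ on the other. If $u=v$, the under-strand is black, and the over-strand is entirely red or entirely black. If $u\ne v$, the under-strand is red and there are three cases.
\begin{itemize}
\item If $\tau$ is disjoint from $(uv)$, the over-strand is black. We change the crossing by move $\CP$.
\item If $\tau=(uv)$, all four edges are red. We call the crossing a \emph{node}.
\item If $\tau$ interacts with $(uv)$, exactly one half of the over-strand is red. We call the crossing a \emph{vertex}, and this red half its \emph{stem}.
\end{itemize}
We can now push the black edges into the lower ball and leave the red ones just above $S$. The red edges form a nonempty graph $\Gamma\subset S$, possibly with circle components, whose adjacent faces have different labels. At each vertex the stem passes over the strand formed by the other two edges, and then drops into the lower ball. The group of the lower tangle is generated by the meridians of the black edges, so:
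\begin{equation}\tag{$*$}
\text{the monodromy group of the lower ball is the full stabilizer of $o$.}
\end{equation}
In particular, a finger of any color fixing $v$ can be pulled up through any face labeled $v$.

In what follows, the points where $L$ crosses $S$ may slide in $S$, dragging the lower tangle with them. We also raise tips of fingers and lower black arcs. All of this preserves $(*)$.

\subsection{Operations on the graph}

An edge joining two vertices has two \emph{side faces}. It also has an \emph{end face} at each end, namely the third face at that vertex. To \emph{flip} the edge is to contract it and expand it in the other direction. Each side face then loses a side, and each end face gains one. A \emph{bigon} is a disk face with two sides and two vertices.

\begin{lem}\label{lem:ops}
Isotopy and local moves allow us to do the following.
\begin{itemize}
\item[\rm(a)] Choose any of the three edges at a vertex as its stem.
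\item[\rm(b)] Flip an edge whose end faces have different labels.
\item[\rm(c)] Delete a bigon by erasing one of its sides. Conversely, insert a bigon with any label $w\ne u,v$ in an edge between labels $u$ and $v$.
\item[\rm(d)] Make $\Gamma$ connected and free of nodes.
\end{itemize}
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,thick,
  over/.style={preaction={draw=white,line width=5pt}}]
\foreach \X/\A/\B in {0/1.6/.8,3.6/.8/1.6}{
 \begin{scope}[shift={(\X,0)}]
  \draw (0,0)--(0,2.4);
  \draw[over] (-1,\A)--(.35,\A); \draw[over] (1,\B)--(-.35,\B);
  \fill (.35,\A) circle (2pt); \fill (-.35,\B) circle (2pt);
  \node at (-.6,2.1){$x$}; \node at (-.6,.3){$u$};
  \node at (.6,2.1){$v$}; \node at (.6,.3){$y$};
 \end{scope}}
\node at (1.8,1.2){$\leftrightarrow$};
\draw (8,0)--(8,2.4);
\draw[over] (8.35,1.7)--(7.7,1.7) arc (90:270:.5) --(8.35,.7);
\fill (8.35,1.7) circle (2pt); \fill (8.35,.7) circle (2pt);
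\node at (6.8,1.2){$u$}; \node at (7.6,1.2){$w$}; \node at (8.6,1.2){$v$};
\node at (9.6,1.2){$\leftrightarrow$};
\draw (11,0)--(11,2.4);
\node at (10.6,1.2){$u$}; \node at (11.4,1.2){$v$};
\end{tikzpicture}
\caption{A flip and the deletion of a bigon. At each dot the link drops into the lower ball.}
\label{fig:ops}
\end{figure}

\begin{proof}
(a) Draw the vertex as the braid $\s$, with the stem entering at the top right and dropping at the bottom left. Move $\CM$ replaces $\s$ by $\s^{-2}$. The dropping strand now enters at the top left, and passes first over and then under the other strand. Slide the point where it drops back past this undercrossing. The top left edge has become the stem. Repeating this reaches the third edge.

(b) Let the side faces have labels $u,v$ and the end faces labels $x\neq y$. Choose the stems as on the left of Figure~\ref{fig:ops}. Their colors $(xu)$ and $(yv)$ are disjoint, so move $\CP$ lets us slide one past the other.

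(c) Make one side of the bigon the stem at both vertices, as on the right of Figure~\ref{fig:ops}. Pull it over the other side into the face labeled $v$. Its color $(uw)$ fixes $v$, so it is now black and can be lowered. For the converse, pull up a finger colored $(uw)$ through the face labeled $v$ and push it over the edge.

(d) If two components of $\Gamma$ border the same face, push an edge of one over an edge of the other. This joins them by two nodes, or by two vertices and a black arc, which we lower. So we can make $\Gamma$ connected.

Around a node the labels are $u,v,u,v$. Insert a bigon labeled $w$ in one of its four edges. At the nearer of the two new vertices, make the edge from the node the stem. The under-strand at this vertex is then the boundary of the bigon. Slide it along the stem and underneath the node. The old crossing now lies inside the face labeled $w$, where both its strands are black, and we lower it. The node and one vertex have been replaced by three vertices, and $\Gamma$ is still connected.
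\end{proof}

\subsection{Reducing the graph}

\begin{prop}\label{prop:destab}
If $d\geq4$, then $L\sim L_0^+$ for some $(d-1)$--colored link $L_0$.
\end{prop}

\begin{proof}
Make $\Gamma$ connected and free of nodes, so that all faces are disks. It suffices to reduce $\Gamma$ to a circle. Indeed, this circle is then split from a link $L_0$ in the lower ball, and $L_0$ is $(d-1)$--colored by $(*)$.

Fix a label $x$ that occurs. If several faces have this label, let $R$ be one of them. Flip sides of $R$ as long as possible; each flip removes a side. When no side can be flipped, the labels across the sides of $R$ alternate between two values $u$ and $v$. Since $d\geq4$, we can insert a bigon with a label $w\neq x,u,v$ in a side of $R$. Exactly one side of $R$ now has the label $w$ across it, so the side next to it can be flipped, as long as $R$ has at least three sides. Do this until $R$ is a bigon, and delete $R$. There is now one face fewer labeled $x$.

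We may therefore suppose that a single face $X$ is labeled $x$. An edge that has $X$ as exactly one of its end faces can be flipped. This increases the number of sides of $X$ and keeps the number of edges, so eventually no such edge remains. Every edge that leaves the circle $\partial X$ then returns to it, and $\Gamma$ consists of $\partial X$ and disjoint chords of the complementary disk. An outermost chord cuts off a bigon and can be erased. In this way we erase all the chords.
\end{proof}

\begin{prop}\label{prop:unlink}
If $d=3$, then $L\sim U_b$ for some family $b$ of disjoint bands on $U$.
\end{prop}

\begin{proof}
We first reduce $L$ to $U$ by local moves and band moves. Make $\Gamma$ free of nodes, and let $e$ be an edge joining two vertices. There are only three labels, so the end faces of $e$ have the same label. Hence the sides adjacent to $e$ in one of its side faces have the same color. Join them by a flat band running alongside $e$. The band move makes $e$ a side of a bigon, and deleting the bigon removes two vertices.

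Repeating this, we turn $\Gamma$ into a union of circles, split from the link in the lower ball. By $(*)$ all arcs of the lower link have one color, so band moves smooth all its crossings. We now have a $3$--colored unlink. Merge circles of equal color by bands. If three circles remain, pass the first through the second, so that it takes the color of the third, and merge once more. This gives $U$.

It remains to collect the bands. Each local move or band move takes place in a regular neighborhood of an arc with ends on the link. By general position, a thin band can be slid off such a neighborhood by an isotopy that preserves the link. So if $L_1\sim U_b$ and $\beta$ is a band on $L_1$, we can carry $\beta$ through the moves leading to $U_b$, and then slide it off the bands $b$. This gives a band $\beta'$ with $(L_1)_\beta\sim U_{b\cup\beta'}$. The proposition follows by induction on the number of band moves from $U$ to $L$.
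\end{proof}

\section{The bands}
\label{sec:bands}

Throughout this section $L$ is $3$--colored. We prove the following result, and then show that every framed link in $S^3$ comes from bands on $U$.

\begin{thm}\label{thm:band}
If two bands $\beta,\beta'$ on $L$ have lifts that are isotopic as framed knots in $M(L)$, then $(L_\beta)^+\sim(L_{\beta'})^+$.
\end{thm}

\subsection{Knots that project to unknots}

A \emph{pair} $(L,K)$ consists of $L$ and a framed knot $K\subset M(L)$ that $p$ maps diffeomorphically onto a knot $C\subset S^3\setminus L$. Equivalently, $C$ is a framed knot with a continuous choice of a \emph{marked sheet} over it. We consider pairs up to ambient isotopy of $L\cup C$. There are three local operations on pairs. Each is the projection of an isotopy of $K$, which carries the framing along.
\begin{itemize}
\item In a \emph{pass}, $C$ goes through a strand of $L$ whose color fixes the marked sheet.
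\item In a \emph{wrap}, an arc of $K$ that is monotone in $h$ crosses the axis of a local model $p(z,h)=(z^2,h)$, where $z\in\mathbb C$ and $h\in\mathbb R$. Downstairs, $C$ forms a $2$--braid with a strand of $L$ whose color moves the marked sheet, and $C$ gains or loses two full turns around that strand.
\item In a \emph{switch}, $C$ goes through itself at a point where its two strands have different marked sheets.
\end{itemize}
A generic isotopy of $K$ is a sequence of these operations. Indeed, $K$ meets the link $p^{-1}(L)$ at finitely many moments. At an unramified point this is a pass. At a ramified point $K$ is generically not horizontal, and we have a wrap. Elsewhere $p$ is a local diffeomorphism, so the only other generic event is a double point of $C$, which is a switch.

Write $\approx$ for the equivalence of pairs generated by passes and wraps alone.

\begin{prop}\label{prop:unknot}
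Suppose that $(L,K_0)$ and $(L,K_1)$ are pairs, that $K_0$ and $K_1$ are isotopic as framed knots, and that both project to unknots. Then $(L,K_0)\approx(L,K_1)$.
\end{prop}

\begin{proof}
Join the pairs by a generic path of isotopies, passes, wraps and switches. Composing with ambient isotopies of $S^3=\mathbb R^3\cup\{\infty\}$, we may assume that $C$ always agrees near $\infty$ with a fixed oriented horizontal line, and equals this line at both ends of the path. We may also perform each pass or wrap by holding $C$ still and redrawing $L$ in a small ball.

To each generic pair on the path we attach a class $D$ modulo $\approx$, by making the vertical projection of $C$ descending. At the two ends $D$ will be the class of the pair itself. So it will suffice to show that $D$ is constant.

\medskip\noindent\emph{Definition of $D$.}
Call a self-crossing of $C$ \emph{wrong} if $C$ first meets it as an undercrossing. The \emph{chord} of a wrong crossing is the vertical segment between its two strands; generically it misses $L$. The chord is \emph{open} if the marked sheets at its ends differ when compared along it. If all chords are open, switch all wrong crossings by moving $C$ along the chords, and let $D$ be the class of the result. We claim:
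\begin{equation}\tag{$**$}
\text{$D$ is unchanged if $L$ crosses a chord, and all chords are open before and after.}
\end{equation}
Just before the crossing, transport the marked sheets from the top and the bottom of the chord to the height of the moving strand. This gives sheets $x\neq y$. The color of the strand is not $(xy)$, since the chord stays open. So it fixes $x$ or $y$. If it fixes $x$, perform the switch by pulling the upper strand of $C$ down the chord. Then $L$ can cross by two passes. If it fixes $y$, pull the lower strand up instead. This proves $(**)$.

If a chord has the same sheet $x$ at both ends, open it by pushing across it the tip of a finger of $L$ colored $(xy)$ or $(xz)$, where $\{x,y,z\}=\{1,2,3\}$. Apart from this crossing, the finger avoids $C$ and the chords. Do this for every such chord, and define $D$ as before.

The choice of fingers does not matter. They can be made disjoint, so we may compare choices one chord at a time. If we use a finger colored $(xy)$ and one colored $(xz)$ together, the chord is still open, because the product of these colors moves $x$. By $(**)$, either finger alone gives the same $D$ as both together. Two fingers of the same color can each be compared with one of the other color.

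\medskip\noindent\emph{Invariance of $D$.}
An isotopy of the union of $L$, $C$ and the chords carries the fingers along and preserves $D$. Five kinds of events remain.

(1) \emph{A pass or a wrap.} It takes place away from the chords and fingers, so it commutes with the construction.

(2) \emph{A switch.} On the side of the event where the crossing is wrong, its chord is open, and the construction performs this very switch.

(3) \emph{$L$ crosses a chord.} Open the other chords first. If the given chord is open both before and after, use $(**)$. If it is open at just one of these times, the motion of $L$ is itself a finger that opens it. If it is open at neither, open it by the same finger before and after, and use $(**)$.

(4) \emph{A second or third Reidemeister move of $C$.} At the critical moment a vertical segment joins two or three points of $C$. Push fingers across it until the marked sheets at these points, compared along the segment, are all different. This is possible because there are three sheets. By (3) it does not affect $D$ just before or just after the event. In a thin cylinder around the segment, disjoint from $L$, all chords are now open. The construction stacks the strands in this cylinder in the order in which $C$ visits them. For stacked strands the Reidemeister move is an isotopy.

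(5) \emph{A first Reidemeister move of $C$.} There is nothing to prove unless the crossing of the curl is wrong. In that case the finger that opens its chord pierces once the disk bounded by the chord and the loop of the curl. In a ball around this disk we may draw $L$ as the vertical axis, and the loop as a rising helix of slightly more than one turn. The switch makes the helix fall instead.

A wrap replaces either helix by one of slightly less than one turn in the opposite direction. The arc of $C$ in the ball then has an embedded projection that misses the axis, so its rising and falling versions are isotopic. Thus the switch is a composite of two wraps. The framings agree, because upstairs both routes are isotopies of one arc in a ball, relative to the boundary. So $D$ can be computed without switching this crossing, and then the finger and the curl can be removed by isotopy.
\end{proof}

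\subsection{The fourth sheet}

Let $(L,K)$ be a pair, and let $n\in\mathbb Z$ be the framing of $C$. Let $A$ be a thin strip with core $C$ that makes $n$ right-handed \emph{half} twists relative to the zero framing. It is an annulus or a M\"obius band. Cut $M(L)$ along the copy of $A$ in the marked sheet, cut a new copy of $S^3$ along $A$, and reglue crosswise. The result is a connected simple $4$--fold covering branched over $L\cup\partial A$. Denote this $4$--colored link by $L\langle K\rangle$. Near a point of $C$ with marked sheet $x$, both edges of $A$ have color $(x4)$.

\begin{lem}\label{lem:strip}
If $(L,K)\approx(L',K')$, then $L\langle K\rangle\sim L'\langle K'\rangle$.
\end{lem}

\begin{proof}
In a pass, the two edges of $A$ go through a strand of disjoint color. This is two moves $\CP$.

Consider a wrap in which $K$ gains one right-handed turn around the axis, so that $C$ gains two. Forgetting $L$, the old and new arcs are isotopic through arcs monotone in $h$, both upstairs and downstairs. Such isotopies preserve the framing given by a constant horizontal vector. The differential of $p$ multiplies horizontal vectors by $2z$, and $z$ makes one more turn than before. Hence $n$ increases by $1$.

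So the strip gains two turns around $L$ and one half twist of its own. This inserts $(\s_2\s_1^2\s_2)^2\s_1$ in three strands colored $(x4),(x4),(xy)$, and Lemma~\ref{lem:local}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Use the ball $D^2\times[-2,2]$ of Section~\ref{sec:surgery}, in which the strands of $L$ have color $(xy)$. Let $C$ be a horizontal circle around both strands, with framing $0$ and marked sheet $x$. The resulting framed knot $K$ is parallel to $\tilde\alpha$ in the annulus $F$ and has the vertical framing, so it is isotopic to $\tilde\beta$.

The boundary of $A$ consists of two horizontal circles around the strands. Apply Lemma~\ref{lem:local}(a) to the upper one, which has color $(x4)$. This removes that circle and turns $L$ into $L_\beta$. The lower circle then slides off through the gap. The colors outside the ball have not changed, so this split circle is the only component that moves sheet $4$. Thus $L\langle K\rangle\sim(L_\beta)^+$.

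Construct $K'$ from $\beta'$ in the same way. Then $K$ and $K'$ are isotopic and project to unknots. Proposition~\ref{prop:unknot} and Lemma~\ref{lem:strip} give
\[
(L_\beta)^+\sim L\langle K\rangle\sim L\langle K'\rangle\sim(L_{\beta'})^+.\qedhere
\]
\end{proof}

\subsection{Realizing framed links}

\begin{lem}\label{lem:realize}
Let $b$ be a family of disjoint bands on $U$, and let $K$ be a framed knot in $M(U)=S^3$ disjoint from $\tilde b$. There is a band $\beta$, disjoint from $b$, whose lift is isotopic to $K$ in the complement of $\tilde b$.
\end{lem}

\begin{proof}
Start with any band $\beta$ disjoint from $b$, and put $J=\tilde b\cup\tilde\beta$. We can turn $\tilde\beta$ into $K$ by changing crossings of $\tilde\beta$ with $J$ and then adjusting the framing. Half twists of $\beta$ adjust the framing, so it suffices to realize one crossing change.

Such a change pushes a finger of $\tilde\beta$ along an arc $\delta$ and through the strand of $J$ at its end. Make the bands thin and $\delta$ generic. Then $p(\delta)$ is an embedded arc that misses $U$ and meets the bands only at its ends. Let $\delta'$ be the lift of $p(\delta)$ that starts on the other half of $\tilde\beta$.

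The band at the far end has three copies upstairs, of which two lie in $J$. We can arrange that $\delta'$ ends on the third. If it does not, let $p(\delta)$ make a detour around a meridian of $U$ whose color fixes the sheet of $\delta$. This exchanges the other two sheets, and changes $\delta$ only by an isotopy in the complement of $J$.

Now push a finger of $\beta$ along $p(\delta)$ and through the band at its end. The core of $\beta$ keeps its homotopy class in the complement of $U$, so the result is again a band. Upstairs there are two fingers. The one along $\delta$ makes the required crossing change. The one along $\delta'$ clasps no part of $J$ and can be retracted.
\end{proof}

\section{Moves}
\label{sec:moves}

We use Kirby's theorem \cite{Ki} in the following form. \emph{Surgeries on two framed links in $S^3$ give the same oriented $3$--manifold if and only if the links are related by isotopies, handle slides, and additions or deletions of a split unknot with framing $\pm1$.} It first yields Piergallini's theorem \cite{P95}.

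\begin{thm}\label{thm:three}
If two $3$--colored links $L_1,L_2$ represent the same $3$--manifold, then $L_1^+\sim L_2^+$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:realize}, every framed link $J\subset S^3$ is isotopic to $\tilde b$ for some family $b$ of disjoint bands on $U$. Let $\Phi(J)$ be the class of $(U_b)^+$ modulo $\sim$. By Proposition~\ref{prop:unlink}, Lemma~\ref{lem:surgery} and Kirby's theorem, it suffices to show that $\Phi$ is well defined and invariant under the Kirby moves.

\medskip\noindent\emph{Independence of $b$.}
Suppose that $\tilde b$ and $\tilde b'$ are isotopic. By general position we may take $b$ and $b'$ disjoint. Sample the isotopy at close times and perturb, to get pairwise disjoint framed links $\tilde b=J_0,J_1,\dots,J_m=\tilde b'$. If the times are close enough, $J_k$ can be moved to $J_{k+1}$ one component at a time, each in the complement of the others. Apply Lemma~\ref{lem:realize} in turn to the components of $J_1,\dots,J_{m-1}$. After an ambient isotopy fixing $J_0\cup J_m$, all the $J_k$ are then lifts of mutually disjoint bands.

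So we can pass from $b$ to $b'$ by steps $c\cup\beta\to c\cup\beta'$, in which $\tilde\beta$ and $\tilde\beta'$ are isotopic in the complement of $\tilde c$. They are then isotopic in $M(U_c)$, and Theorem~\ref{thm:band} with $L=U_c$ gives $(U_{c\cup\beta})^+\sim(U_{c\cup\beta'})^+$.

\medskip\noindent\emph{Handle slides.}
Suppose that a slide changes $J\cup K$ into $J\cup K'$. Then $K$ and $K'$ are isotopic framed knots in the manifold obtained by surgery on $J$. Realize $J$ by bands $c$, and then $K$ and $K'$ by bands $\beta$ and $\beta'$, using Lemma~\ref{lem:realize}. Theorem~\ref{thm:band} with $L=U_c$ gives $\Phi(J\cup K)=\Phi(J\cup K')$.

\medskip\noindent\emph{Split unknots.}
Away from $b$, attach a small flat band with both ends on one short arc of $U$, so that the band and the arc enclose a half-disk. The half-disk lifts to a disk, so the band lifts to a split unknot with framing $0$. A half twist of either sign makes the framing $+1$ or $-1$. The band move along the half-twisted band only adds a kink to $U_b$, so $\Phi$ is unchanged.
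\end{proof}

\begin{thm}\label{thm:main}
Let $d\geq4$. Two $d$--colored links represent the same $3$--manifold if and only if they are related by isotopy and moves $\CM$ and $\CP$.
\end{thm}

\begin{proof}
We saw in Section~\ref{sec:prel} that the moves preserve the manifold. Conversely, by Proposition~\ref{prop:destab} each of the two links is equivalent to a $3$--colored link stabilized $d-3$ times. These two $3$--colored links represent the same manifold. By Theorem~\ref{thm:three} they are equivalent after one stabilization, and hence after $d-3\geq1$ stabilizations.
\end{proof}

In particular, $\CM$ and $\CP$ form a finite sufficient set of moves in degree $4$. Also, two $4$--colored links that represent the same manifold remain related by these moves after a trivial fifth sheet is added. These are the two conclusions of \cite{Ap}.

\end{document}
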